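\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\backslash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tX}{\tilde X}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\operatorname{T}}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sz}{\mathsf z}
\newcommand{\st}{\mathsf t}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
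\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\fn}{\mathfrak n}

\begin{document}

\title[Holonomies beyond geometric finiteness]{Closed geodesics and holonomies beyond geometric finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that holonomies of closed geodesics are equidistributed, with a power saving error term, for large classes of discrete subgroups of rank one Lie groups whose Bowen--Margulis--Sullivan measure may be infinite. These include all finitely generated Zariski dense Kleinian groups, all nontrivial normal subgroups of Zariski dense geometrically finite groups, and all discrete subgroups of $\SO(n,1)^\circ$ of critical exponent greater than $n-2$. The bound $n-2$ is sharp, and the statement about finitely generated groups is false in every dimension $n\ge4$.
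\end{abstract}

\maketitle

\section{Introduction}

Let $\tX=G/K$ be a rank one symmetric space with maximal sectional curvature $-1$, where $G$ is the identity component of its isometry group. Let $\G<G$ be a torsion-free, non-elementary discrete subgroup with critical exponent $\delta$, and put $X=\G\ba\tX$. We have $\T^1(X)=\G\ba G/M$ for a compact connected subgroup $M<K$. Parallel transport attaches to a closed geodesic $C\subset\T^1(X)$ a conjugacy class $h_C$ of $M$, its holonomy. Closed geodesics are oriented and, unless we say otherwise, primitive.

Margulis, Mohammadi and Oh \cite{MMO} proved that the classes $h_C$ are equidistributed when $\G$ is Zariski dense and geometrically finite. In this paper we ask what remains true without geometric finiteness. There may then be infinitely many closed geodesics of bounded length, so we localize as in \cite{MMO}. Write $\ell(C)$ for the length of $C$ and $\cL_C$ for the length measure on $C$. For $f\in C_c(\T^1(X))$ and a class function $\varphi$ on $M$, set
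$$\mu_T(f\otimes\varphi)=\sum_{\ell(C)\le T}\cL_C(f)\,\varphi(h_C).$$
Call $f$ \emph{admissible} if it is smooth, non-negative, and positive somewhere on a closed geodesic. For such $f$ we have $\mu_T(f\otimes1)=e^{(\delta+o(1))T}$ (Lemma \ref{count}).

We say that the holonomies of $\G$ \emph{equidistribute with a power saving} if there is $\eta>0$ such that, for all $f\in C_c^\infty(\T^1(X))$ and all smooth class functions $\varphi$,
\begin{equation}\label{power}
\mu_T(f\otimes\varphi)=\mu_T(f\otimes1)\int_M\varphi\,dm+O_{f,\varphi}(e^{(\delta-\eta)T}).
\end{equation}
Here $dm$ is the Haar probability measure. By uniform approximation, \eqref{power} implies that for admissible $f$ and continuous $\varphi$,
\begin{equation}\label{ratio}
\lim_{T\to\infty}\frac{\mu_T(f\otimes\varphi)}{\mu_T(f\otimes1)}=\int_M\varphi\,dm.
\end{equation}

\begin{thm}\label{main}
The holonomies of $\G$ equidistribute with a power saving in each of the following cases.
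\begin{enumerate}
\item $\G$ is a normal subgroup of a torsion-free, Zariski dense, geometrically finite subgroup of $G$.
\item $G=\SO(n,1)^\circ$ with $n\ge3$, and $\delta>n-2$. Here $\eta$ can be taken to be $c_n(\delta-n+2)$, with $c_n>0$ depending only on $n$.
\item $G=\PSL_2(\mathbb C)$, and $\G$ is finitely generated and Zariski dense.
\end{enumerate}
\end{thm}

Equidistribution of holonomies goes back to Parry and Pollicott \cite{PP} for closed real hyperbolic manifolds and to Sarnak and Wakayama \cite{SWa} for lattices. In \cite{MMO}, \eqref{ratio} is proved for Zariski dense groups with finite Bowen--Margulis--Sullivan (BMS) measure. A power saving is obtained there for geometrically finite subgroups of $\SO(n,1)^\circ$ with $\delta>n-2$, under a further condition on the cusps. The exponential mixing needed for a power saving has since been established for all Zariski dense groups that are convex cocompact \cite{SWi,CS}, or geometrically finite in $\SO(n,1)^\circ$ \cite{LPS}. Wu \cite{Wu} treats closed manifolds of variable curvature. All of these results concern finite BMS measures. In infinite measure, the closest result we know is that of Oh and Pan \cite{OP}, who proved equidistribution, with an asymptotic for the main term, for $\mathbb Z^d$-covers of convex cocompact manifolds.

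In Theorem \ref{main}(1) the deck group is arbitrary and need not be amenable. Part (2) involves no finiteness assumption of any kind. Part (3) concerns the arguments of the eigenvalues of the elements of a Kleinian group, and it covers all degenerate ends, with or without bounded geometry. For such groups even the orbital counting function is delicate; see \cite{Bo}.

For covers of a convex cocompact manifold, the weights $\cL_C(f)$ can be removed.

\begin{cor}\label{cheb}
Let $\G$ be a nontrivial normal subgroup of a torsion-free, Zariski dense, convex cocompact group $\G_0<G$. Let $\mathcal G(T)$ be the set of closed geodesics of $\G_0\ba\tX$ of length at most $T$ whose conjugacy class lies in $\G$. Then $\#\mathcal G(T)=e^{(\delta+o(1))T}$, and for some $\eta>0$ and all smooth class functions $\varphi$,
$$\sum_{C\in\mathcal G(T)}\varphi(h_C)=\#\mathcal G(T)\int_M\varphi\,dm+O(e^{(\delta-\eta)T}).$$
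\end{cor}

One might expect Zariski density alone to imply \eqref{ratio}. It does not, and parts (2) and (3) of Theorem \ref{main} are both sharp.

\begin{thm}\label{sharp}
For every $n\ge3$ there is a torsion-free Zariski dense discrete subgroup of $\SO(n,1)^\circ$ with $\delta=n-2$ for which \eqref{ratio} fails. For every $n\ge4$ there is a finitely generated torsion-free Zariski dense discrete subgroup of $\SO(n,1)^\circ$ for which \eqref{ratio} fails.
\end{thm}

Part (1) of Theorem \ref{main} is deduced from a general criterion. Let $\cZ$ be the space of torsion-free, Zariski dense, discrete subgroups of $G$, with the Chabauty topology. Let $o=[K]$, and for $\cK\subset\cZ$ put
$$\tX_\cK=\{go:\ g\in G,\ g^{-1}\G g\in\cK\}.$$
When $\cK$ is compact, this is a set of points near which the Zariski density of $\G$ is visible on a bounded scale. Its image in $X$ need not be compact.

\begin{dfn}\label{tightdef}
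A group $\G\in\cZ$ is \emph{tight} if for every $\e>0$ there are a compact set $\cK\subset\cZ$ and $\eta>0$ such that
$$\#\{\g\in\G:\ d(o,\g o)\le T,\ \operatorname{length}([o,\g o]-\tX_\cK)\ge\e T\}=O(e^{(\delta-\eta)T}).$$
\end{dfn}

\begin{thm}\label{tight}
If $\G$ is tight, then its holonomies equidistribute with a power saving.
\end{thm}

We do not claim that tightness is necessary. We also do not determine the analogue of the threshold $n-2$ for the other rank one groups, nor the asymptotic behavior of $\mu_T(f\otimes1)$ itself.

\medskip

The method of \cite{MMO} rests on mixing of a finite measure, which is not available here. Instead, we code geodesics by a family of Markov rectangles, which we call gates, spread over $\tX_\cK$. They are built like the nice sets of Rivera-Letelier \cite{RL}. At each gate a geodesic may perform one of several short loops, and exchanging these loops partitions the coded closed geodesics into finite product sets, which we call cubes. On each cube we prove cancellation by Dolgopyat's method \cite{Do}. The local non-integrability that we use is that of \cite{SWi,CS}, and splitting a system into well separated subsystems before applying the method is an idea found in \cite{ARW,BS}. A mean porosity argument, in the spirit of \cite{KR}, shows that most closed geodesics perform many short loops.

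Part (2) of Theorem \ref{main} has a separate proof. It reflects the fact, used in \cite{MO}, that non-spherical complementary series have parameter at most $n-2$. We argue directly with Casimir operators, as in \cite{Ra}, and with Laplace transforms of matrix coefficients, as in \cite{KKS}. The examples in Theorem \ref{sharp} are free products of convergence type, as in \cite{DOP}. We analyze them with a weighting device from the theory of heavy tails \cite{FK}.

\section{Preliminaries}

We use the notation of \cite{MMO}. Thus $M$ is the stabilizer of a unit vector $v_o$ at $o$, the group $A=\{a_t\}$ induces the geodesic flow, and $N^\pm=\{g:a_tga_{-t}\to e\text{ as }t\to\pm\infty\}$. The endpoints of the geodesic through $gv_o$ are $g^\pm\in\partial\tX$, and $D\ge\delta$ is the volume entropy of $\tX$. For the connectedness of $M$ see \cite{Wi}. A hyperbolic element $\g$ is conjugate to $a_{\ell(\g)}m_\g$ with $\ell(\g)>0$ and $m_\g\in M$.

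Let $\beta_\xi(p,q)=\lim_{z\to\xi}(d(p,z)-d(q,z))$. The visual metrics $d_p$ on $\partial\tX$ are doubling and satisfy
\begin{equation}\label{visual}
d_p(\xi,\xi')=e^{-(\beta_\xi(p,q)+\beta_{\xi'}(p,q))/2}\,d_q(\xi,\xi').
\end{equation}
Fix a $\G$-invariant conformal density $\{\nu_p\}$ of dimension $\delta$, so that $d\nu_p/d\nu_q=e^{-\delta\beta_\xi(p,q)}$. We often use that finitely many $\G$-translates of any open set meeting the limit set cover $\partial\tX$.

\subsection*{Letters and words}
Write $\fn^\pm=\fn_1^\pm\oplus\fn_2^\pm$, where $\Ad(a_t)=e^{\mp jt}$ on $\fn_j^\pm$. We identify $N^\pm$ with $\fn^\pm$, equipped with $M$-invariant Euclidean norms, and write $\bar x$ for the $\fn_1^\pm$-component of $x$. Since $\fn_1^\pm$ generates $\fn^\pm$ and $G$ is simple,
\begin{equation}\label{bracket}
[\fn_1^-,\fn_1^+]\ \text{ spans }\ \mathfrak a\oplus\mathfrak m
\end{equation}
(see \cite{CS}). We let $x\in N^+$ represent the boundary point $x^+$, and $y\in N^-$ the point $(y^{-1})^-$. Decompose $g\in N^+AMN^-$ as
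$$g=\sx(g)\sz(g)\sy(g),\qquad \sz(g)=a_{\st(g)}\mathsf m(g).$$
The boundary action is $g\cdot x=\sx(gx)$. Wherever the terms are defined,
\begin{gather}
g\cdot x=\sx(g)\,\sz(g)\,\sx(\sy(g)x)\,\sz(g)^{-1},\qquad \sz(gx)=\sz(g)\,\sz(\sy(g)x),\label{action}\\
\sz(gg'x)=\sz(g(g'\cdot x))\,\sz(g'x).\label{cocycle}
\end{gather}

Give $AM$ a bi-invariant product metric. Fix closed balls $\cU^\pm\subset N^\pm$ about $e$ so small that $\cU^-\cU^+\subset N^+AMN^-$ and $|\st|\le1$ on $\cU^-\cU^+$. Let $L_0\ge3$ be a large constant depending only on $G$. A \emph{letter} is an element $g$ with $\sx(g)\in\frac12\cU^+$, $\sy(g)\in\frac12\cU^-$ and $\st(g)\ge L_0$. A \emph{word} is a product of one or more letters.

\begin{lem}\label{words}
Let $u,w$ be words. The following hold, with implied constants independent of $L_0$.
\begin{enumerate}
\item $\sx(w)\in\cU^+$, $\sy(w)\in\cU^-$, and $|\st(uw)-\st(u)-\st(w)|\le1$. The map $x\mapsto w\cdot x$ sends $\cU^+$ into itself and is $O(e^{-\st(w)})$-Lipschitz. The map $x\mapsto\sz(wx)$ is $O(1)$-Lipschitz on $\cU^+$.
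\item $w$ is conjugate to $\sz(wx_w)$, where $x_w$ is its fixed point in $\cU^+$.
\item For $x\in\cU^+$,
$$\sz(u(w\cdot x))=\sz(u\,\sx(w))\exp\big(e^{-\st(w)}[Y,X]+O(e^{-2\st(w)})\big),$$
where $Y=\overline{\sy(\sy(u)\sx(w))}$ and $X=\Ad(\mathsf m(w))\overline{\sx(\sy(w)x)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{action} and its analogue for $N^-$, by induction on the number of letters. For (2), note that $x_w^{-1}wx_w\in\sz(wx_w)N^-$, and that every element of this coset is conjugate to $\sz(wx_w)$.

For (3), write $w\cdot x=\sx(w)\tilde x$. By \eqref{action}, $\log\tilde x=e^{-\st(w)}X+O(e^{-2\st(w)})$. With $y=\sy(\sy(u)\sx(w))$ we have $\sz(u(w\cdot x))=\sz(u\,\sx(w))\sz(y\tilde x)$. Finally $\sz(y\tilde x)=\sz(\exp(\Ad(y)\log\tilde x))$, and the $(\mathfrak a\oplus\mathfrak m)$-component of $\Ad(y)X$ is $[\bar y,X]$.
\end{proof}

\subsection*{Counting}
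Write $f=\sum_{\g\in\G}\tilde f\circ\g$, where $\tilde f$ is a smooth compactly supported function on $\T^1(\tX)$, non-negative if $f$ is. For hyperbolic $\g$, let $F(\g)$ be the integral of $\tilde f$ over the oriented axis of $\g$. Then $\mu_T(f\otimes\varphi)$ is the sum of $F(\g)\varphi(m_\g)$ over the primitive hyperbolic $\g\in\G$ with $\ell(\g)\le T$.

\begin{lem}\label{count}
\begin{enumerate}
\item $F$ is bounded, and $\ell(\g)=d(o,\g o)+O(1)$ if $F(\g)\ne0$. The sum of $|F(\g)|e^{-\sigma\ell(\g)}$ over non-primitive $\g$ converges for $\sigma>\delta/2$.
\item If $f$ is admissible, there are $c>0$ and a finite set $\mathcal F\subset\G$ such that for all but finitely many $g\in\G$, some hyperbolic $\g\in\mathcal Fg\mathcal F$ has $F(\g)\ge c$. Moreover $\mu_T(f\otimes1)=e^{(\delta+o(1))T}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear, since a proper power has the same axis as its root and at least twice its length. For (2), take small neighborhoods $O^\pm\subset\tX\cup\partial\tX$ of the endpoints of an axis on which $F>0$. Finitely many translates of each of $O^\pm$ cover all but a compact part of $\tX$. So there are $g_1,g_2$ in a finite set with $g_1go\in O^+$ and $g_2^{-1}g^{-1}o\in O^-$. If $d(o,go)$ is large, then $g_1gg_2$ is hyperbolic with fixed points close to $O^\pm$. The last assertion follows because $\#\{g\in\G:d(o,go)\le T\}=e^{(\delta+o(1))T}$ by \cite{Ro1}.
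\end{proof}

\subsection*{Dirichlet series}
Let $\tau$ be an irreducible unitary representation of $M$ with Casimir eigenvalue $c_\tau$. We scale the metric on $M$ so that $c_\tau\ge1$ for $\tau\ne1$. For $s=\sigma+ib$ put
$$\pi_s(a_tm)=e^{-st}\tau(m),\qquad\lambda=(b^2+c_\tau)^{1/2}.$$
For an orthonormal basis $\{Z_i\}$ of $\mathfrak a\oplus\mathfrak m$ and any vector $\phi$,
\begin{equation}\label{casimir}
\sum_i|d\pi_{ib}(Z_i)\phi|^2=\lambda^2|\phi|^2.
\end{equation}
In particular $\pi_{ib}$ is $\lambda$-Lipschitz. Recall that $\dim\tau$ grows polynomially in $c_\tau$. For $\sigma>\delta$ define
$$Z_\tau(s)=\sum_C\cL_C(f)\tr\tau(h_C)\,e^{-s\ell(C)}.$$
Let $\cR_\tau(\sigma_0)$ be the strip $\sigma_0<\sigma<D+1$ if $\tau\ne1$, and the part $|b|>1$ of this strip if $\tau=1$. Thus $\lambda\ge1$ on $\cR_\tau(\sigma_0)$.

\begin{prop}\label{tauber}
Let $0<\sigma_0<\delta$ and $B\ge0$. Suppose that for every $f\in C_c^\infty(\T^1(X))$ and every $\tau$, the function $Z_\tau$ extends holomorphically to $\cR_\tau(\sigma_0)$ and is $O_f(\lambda^B)$ there. Then \eqref{power} holds for every $\eta<(\delta-\sigma_0)/(B+2)$.
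\end{prop}

\begin{proof}
Fix a smooth non-increasing $\psi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put $\psi_\e(t)=\psi(t/\e)$. The transform $\hat\psi_\e(s)=\int\psi_\e(t)e^{st}dt$ is $O_k(|s|^{-1}(1+\e|s|)^{-k})$ in our strip, for every $k$. Let $\sigma_1>\sigma_0$ and $\sigma_2>\delta$ be close to $\sigma_0$ and $\delta$.

We may assume $\int\varphi\,dm=0$. Expand $\varphi$ in nontrivial characters; the coefficients decay rapidly. Laplace inversion and a shift of contour to $\sigma=\sigma_1$ give
$$\sum_C\cL_C(f)\varphi(h_C)\psi_\e(\ell(C)-T)\ll\e^{-B-1}e^{\sigma_1T}.$$
Choose $f_1\in C_c^\infty(\T^1(X))$ with $f_1\ge|f|$. The left side differs from $\mu_T(f\otimes\varphi)$ by at most a constant times
$$\sum_C\cL_C(f_1)\big(\psi_\e(\ell(C)-T-\e)-\psi_\e(\ell(C)-T+\e)\big).$$
This is an integral of the series $Z_1(s)$ of $f_1$ against $(e^{\e s}-e^{-\e s})\hat\psi_\e(s)e^{sT}$. Keep the part $|b|\le2$ of the contour on $\sigma=\sigma_2$ and move the rest to $\sigma=\sigma_1$. The result is $O(\e e^{\sigma_2T}+\e^{-B-1}e^{\sigma_1T})$. Now take $\e=e^{-(\delta-\sigma_0)T/(B+2)}$.
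\end{proof}

\section{Cancellation lemma for cubes of words}

A pair of finite sets $\mathcal X\subset\cU^+$, $\mathcal Y\subset\cU^-$ is \emph{$\kappa$-spread} if for all $x_0\in\cU^+$, $y_0\in\cU^-$ and all unit vectors $\zeta^\pm\in\fn_1^\pm$, the functions
\begin{equation}\label{spread}
x\mapsto\la\overline{\sx(y_0x)},\zeta^+\ra\ \text{ on }\mathcal X,\qquad y\mapsto\la\overline{\sy(yx_0)},\zeta^-\ra\ \text{ on }\mathcal Y
\end{equation}
both have oscillation at least $\kappa$. A \emph{$(\kappa,L_1,L_2)$-switch} is a set $\cS$ of at most $L_2$ words such that $L_1\le\st\le L_2$ on $\cS$ and the pair $(\sx(\cS),\sy(\cS))$ is $\kappa$-spread.

A \emph{cube} is a product $Q=\cS_1\times\dots\times\cS_n$ in which each $\cS_j$ is either a single word or a $(\kappa,L_1,L_2)$-switch. In the second case we call $j$ a switch index. For $(w_1,\dots,w_n)\in Q$ write $w=w_1\cdots w_n$. We call this element \emph{$L$-dense} if at least two thirds of the interval $[0,\st(w)]$ lies within distance $L$ of
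$$\{\st(w_1\cdots w_j):\ j\text{ is a switch index}\}.$$
Given $x_*\in\cU^+$ and $\sigma\in[0,D+1]$, let $\bP$ be the probability on $Q$ proportional to $e^{-\sigma\st(wx_*)}$, and let $\bE$ denote its expectation.

\begin{prop}[Cancellation lemma]\label{cube}
For every $\kappa>0$ there is $L_1$ with the following property. For all $L_2$ and $L\ge1$ there is $c>0$ such that, for every cube, all $x_*$ and $\sigma$, and all $(b,\tau)$ with $\lambda\ge1$,
$$\big\|\bE\,\pi_{ib}(\sz(wx_*))\big\|^4\le\bP(\text{not $L$-dense})+c^{-1}\lambda\,\bE\,e^{-c\,\st(w)}.$$
\end{prop}

\begin{proof}
Write $\pi=\pi_{ib}$. In Steps 1 and 2, implied constants depend only on $G$.

\medskip\noindent{\bf Step 1: A majorant.}
For $x\in\cU^+$ and $u\in\cS_j$ put $\Sigma_0=1$ and
$$\Sigma_j(x)=\sum_{w_1,\dots,w_j}e^{-\sigma\st(w_1\cdots w_jx)},\qquad p_j(u,x)=e^{-\sigma\st(ux)}\frac{\Sigma_{j-1}(u\cdot x)}{\Sigma_j(x)}.$$
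By \eqref{cocycle}, $\sum_up_j(u,x)=1$. The probability of $(w_1,\dots,w_n)$ is $\prod_jp_j(w_j,x_j)$, where $x_j=w_{j+1}\cdots w_n\cdot x_*$. By Lemma \ref{words}(1), $\log p_j(u,\cdot)$ is $O(1)$-Lipschitz. Changing $w_j$ at a switch index changes $\st(wx_*)$ by at most $L_2+O(1)$. Hence there is $p_0>0$, depending only on $L_2$, which bounds from below both $p_j(u,x)$ and the conditional probability that $w_j=u$ given all the other coordinates.

Let $\phi_0$ be a constant unit vector and $H_0=1$. Define inductively
\begin{gather*}
\phi_j(x)=\sum_{u\in\cS_j}p_j(u,x)\,\pi(\sz(ux))^{-1}\phi_{j-1}(u\cdot x),\qquad \bar H_j(x)=\sum_{u\in\cS_j}p_j(u,x)H_{j-1}(u\cdot x),\\
H_j=\max(|\phi_j|^2,\tfrac14\bar H_j),\qquad\chi_j=H_j/\bar H_j.
\end{gather*}
By convexity $|\phi_j|^2\le\bar H_j$, so $\frac14\le\chi_j\le1$. Iterating the definitions gives
\begin{equation}\label{major}
\big|\bE\,\pi(\sz(wx_*))^{-1}\phi_0\big|^2=|\phi_n(x_*)|^2\le H_n(x_*)=\bE\prod_j\chi_j(x_j).
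\end{equation}

There is $C_1$, depending only on $G$, such that
\begin{equation}\label{lip}
|\phi_j(x)-\phi_j(x')|\le C_1\lambda|x-x'|\,H_j(x)^{1/2}.
\end{equation}
Indeed, assume this for $j-1$. The left side is at most
\begin{multline*}
\sum_u\big\|p_j(u,x)\pi(\sz(ux))^{-1}-p_j(u,x')\pi(\sz(ux'))^{-1}\big\|\,|\phi_{j-1}(u\cdot x)|\\
+\sum_up_j(u,x')\,|\phi_{j-1}(u\cdot x)-\phi_{j-1}(u\cdot x')|.
\end{multline*}
By Lemma \ref{words}(1) and Cauchy--Schwarz, this is $\ll(1+C_1e^{-L_0})\lambda|x-x'|\bar H_j(x)^{1/2}$. Since $\bar H_j\le4H_j$, the induction closes when $C_1$ and $L_0$ are large.

\medskip\noindent{\bf Step 2: One cancellation.}
We claim that there are $L_1$ and $L_3\ge1$, depending only on $\kappa$, and for each $L'$ a number $\e_1=\e_1(\kappa,L_2,L')>0$, such that the following holds. \emph{Let $i$ be a switch index, let $\cS$ be a switch, and let $g$ be a word with}
\begin{equation}\label{match}
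\log\lambda+L_3\le\st(g)\le\log\lambda+L_3+L'.
\end{equation}
\emph{Then there is $v\in\cS$ such that $\chi_i\le1-\e_1$ on $gv\cdot\cU^+$.}

Suppose not. For each $v\in\cS$ choose $x^v\in v\cdot\cU^+$ such that $\chi_i>1-\e_1\ge\frac12$ at $\hat x^v=g\cdot x^v$, and put $\phi^v=\phi_i(\hat x^v)$. At $x=\hat x^v$ we have $H_i=|\phi_i|^2$, and so
\begin{multline*}
\sum_up_i(u,x)\Big(\big|\pi(\sz(ux))^{-1}\phi_{i-1}(u\cdot x)-\phi^v\big|^2+(H_{i-1}-|\phi_{i-1}|^2)(u\cdot x)\Big)\\
=\bar H_i(x)-|\phi^v|^2\le2\e_1|\phi^v|^2.
\end{multline*}
All terms on the left are non-negative. Put $\e_2=(2\e_1/p_0)^{1/2}$, which we may assume is at most $\frac12$. Then for every $u\in\cS_i$,
$$|\phi_{i-1}(u\cdot\hat x^v)-\pi(\sz(u\hat x^v))\phi^v|\le\e_2|\phi^v|,\qquad H_{i-1}(u\cdot\hat x^v)\le4|\phi^v|^2.$$
Choose $v_0$ maximizing $|\phi^v|$, and rescale so that $|\phi^{v_0}|=1$. Put $\theta=\lambda e^{-\st(g)}$. The points $u\cdot\hat x^v$ and $u\cdot\hat x^{v_0}$ are at distance $O(e^{-L_1-\st(g)})$, so \eqref{lip} gives
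$$\pi(\sz(u\hat x^v))\phi^v-\pi(\sz(u\hat x^{v_0}))\phi^{v_0}=O(\e_2+e^{-L_1}\theta).$$
Apply Lemma \ref{words}(3), with
$$Y_u=\overline{\sy(\sy(u)\sx(g))},\qquad X_v=\Ad(\mathsf m(g))\overline{\sx(\sy(g)x^v)}.$$
Cancel the unitary factor $\pi(\sz(u\,\sx(g)))$ and expand the exponentials. Since $\lambda e^{-2\st(g)}\le\theta^2$, we obtain
$$\phi^v-\phi^{v_0}+e^{-\st(g)}d\pi([Y_u,X_v-X_{v_0}])\phi^{v_0}=O(\e_2+e^{-L_1}\theta+\theta^2).$$
Taking differences in $u$ and in $v$, we get, for all $u,u'\in\cS_i$ and $v,v'\in\cS$,
\begin{equation}\label{four}
e^{-\st(g)}\big|d\pi([Y_u-Y_{u'},X_v-X_{v'}])\phi^{v_0}\big|\ll\e_2+(e^{-L_1}+e^{-L_3})\theta.
\end{equation}

Since $\cS_i$ is a switch, the convex hull of the differences $Y_u-Y_{u'}$ contains the ball of radius $\kappa$ in $\fn_1^-$. Since $|x^v-\sx(v)|\ll e^{-L_1}$, the convex hull of the $X_v-X_{v'}$ contains the ball of radius $\kappa/2$ in $\fn_1^+$ when $L_1$ is large. By \eqref{bracket} and \eqref{casimir}, the maximum of the left side of \eqref{four} is therefore $\gg\kappa^2\theta$. Choose $L_1$ and $L_3$ large in terms of $\kappa$. Then choose $\e_1$ so that $\e_2$ is small compared with $\kappa^2e^{-L_3-L'}\le\kappa^2\theta$. This contradicts \eqref{four} and proves the claim.

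\medskip\noindent{\bf Step 3: Many cancellations.}
Take $L'=L_2+4L+4$. Call a switch index $j$ \emph{matched} if there is a switch index $i<j-1$ such that $g=w_{i+1}\cdots w_{j-1}$ satisfies \eqref{match}. In that case take the largest such $i$, and call $j$ \emph{successful} if $w_j$ is the element $v\in\cS_j$ provided by Step 2. Whether $j$ is matched, and which $v$ is required, depend only on $w_1,\dots,w_{j-1}$. Let $k_1$ and $k_2$ be the numbers of matched and of successful indices.

If $j$ is successful, then $\chi_i(x_i)\le1-\e_1$. A given $i$ arises from at most $L'+1$ indices $j$, because each factor increases $\st$ by at least $1$. Hence $\prod_j\chi_j(x_j)\le e^{-c_1k_2}$ with $c_1=\e_1/(L'+1)$. Given $w_1,\dots,w_{j-1}$, a matched index succeeds with probability at least $p_0$. Successive conditioning therefore gives $\bE\,e^{-2c_1k_2+c_2k_1}\le1$, where $e^{-c_2}=1-p_0(1-e^{-2c_1})$. By \eqref{major} and Cauchy--Schwarz,
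\begin{equation}\label{k1}
\|\bE\,\pi(\sz(wx_*))\|^4\le(\bE\,e^{-c_1k_2})^2\le\bE\,e^{-c_2k_1}.
\end{equation}

Suppose now that $(w_1,\dots,w_n)$ is $L$-dense, and put $h=\log\lambda+L_3+L_2+2L+2$. There is a set of numbers $a$, of measure at least $\st(w)/3-h$, for which there are switch indices $i,j$ with
$$|\st(w_1\cdots w_i)-a|\le L,\qquad|\st(w_1\cdots w_j)-a-h|\le L.$$
By Lemma \ref{words}(1), each such $j$ is matched. Each $j$ accounts for a set of $a$ of measure at most $2L$. Thus $k_1\ge(\st(w)/3-h)/2L$. We may assume $c_2\le1$, and then the proposition follows from \eqref{k1}.
\end{proof}

\section{Markov coding by gates}

A \emph{gate} is an element $v\in G$ together with a size $\rho_v\in(0,\rho_0]$. Let $B_v^\pm(r)$ be the open ball of radius $r\rho_v$ about $v^\pm$ in the metric $d_{vo}$. An oriented geodesic line $c$ \emph{$r$-crosses} $v$ if its endpoints satisfy $c^\pm\in B_v^\pm(r)$. Let $t_v(c)$ be the time at which $c$ is closest to $vo$.

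There is $\rho_*>0$ such that the following holds when $r\rho_0\le\rho_*$. If $c$ $r$-crosses $v$, then $d(vo,c)\le\frac12$. If $c$ $r$-crosses $v$ and later $v'$, then
\begin{equation}\label{buse}
\beta_\xi(vo,v'o)=d(vo,v'o)+O(1)\qquad\text{for all }\xi\in B_{v'}^+(r),
\end{equation}
because the geodesic from $c^-$ to $\xi$ passes close to $vo$ and then close to $v'o$. By \eqref{visual} and symmetry, there is then a constant $C_2$, depending only on $G$, with
\begin{equation}\label{diam}
\operatorname{diam}_{vo}B_{v'}^+(2)\le C_2\rho_{v'}e^{-d(vo,v'o)},\qquad\operatorname{diam}_{v'o}B_v^-(2)\le C_2\rho_ve^{-d(vo,v'o)}
\end{equation}
whenever a geodesic $2$-crosses $v$ and later $v'$.

Put $r_1=3C_2+3$. Fix a small $\rho_0\le\rho_*/r_1$ and a large $L_*$, both depending only on $G$. A $\G$-invariant set $\cV$ of gates, with $\G$-invariant sizes, is \emph{separated} if
\begin{equation}\label{sep}
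|t_v(c)-t_{v'}(c)|\ge L_*+|\log(\rho_v/\rho_{v'})|
\end{equation}
whenever a geodesic $c$ $r_1$-crosses two distinct gates $v,v'\in\cV$.

\begin{lem}\label{nice}
If $\cV$ is separated, there are open sets $U_v^\pm$, equivariant under $\G$, with $B_v^\pm(1)\subset U_v^\pm\subset B_v^\pm(\frac32)$ and the following property. If a geodesic $2$-crosses $v$ and later $v'$, then $B_{v'}^+(2)$ is either contained in $U_v^+$ or disjoint from it, and $B_v^-(2)$ is either contained in $U_{v'}^-$ or disjoint from it.
\end{lem}

\begin{proof}
By symmetry it suffices to construct $U_v^+$. Distances are measured in $d_{vo}$. Let $\mathcal N$ be the set of gates $v'$ such that some geodesic $2$-crosses $v$ and later $v'$. For $v'\in\mathcal N$ put $B(v')=B_{v'}^+(2)$ and $r(v')=C_2\rho_{v'}e^{-d(vo,v'o)}$. By \eqref{diam} and \eqref{sep}, $\operatorname{diam}B(v')\le r(v')\le\rho_v/10$.

We claim that for distinct $v',v''\in\mathcal N$,
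\begin{equation}\label{sizes}
r(v'')\le r(v')\ \text{ and }\ \operatorname{dist}(B(v'),B(v''))\le r(v')\quad\Longrightarrow\quad r(v'')\le r(v')/10.
\end{equation}
Let $c$ be a geodesic that $2$-crosses $v$ and later $v''$. Then $d_{vo}(c^+,v'^+)\le3r(v')$, so $d_{v'o}(c^+,v'^+)\le3C_2\rho_{v'}$. The point $c^-$ lies in $B_v^-(2)$. This ball meets $B_{v'}^-(2)$, and its $d_{v'o}$-diameter is at most $\rho_{v'}$ by \eqref{diam} and \eqref{sep}. Hence $c$ $r_1$-crosses $v'$. Applying \eqref{buse} with $\xi=c^+$ to both $v'$ and $v''$, we get
$$|d(vo,v'o)-d(vo,v''o)|=|t_{v'}(c)-t_{v''}(c)|+O(1).$$
By \eqref{sep}, $|\log(r(v')/r(v''))|\ge L_*-O(1)$. This proves \eqref{sizes}.

A \emph{chain} is a sequence of distinct $v_1,\dots,v_k\in\mathcal N$ such that consecutive sets $B(v_i)$ meet. We show by induction on $k$ that $\bigcup B(v_i)$ has diameter at most $2r$, where $r=\max r(v_i)$. Let $r(v_j)=r$. Consider the longest initial part of $v_{j+1},\dots,v_k$ on which $r(v_i)\le r/10$. By induction its union has diameter at most $r/5$, so by \eqref{sizes} it is all of $v_{j+1},\dots,v_k$. The same holds to the left of $v_j$, and the total diameter is at most $r+2r/5$.

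Now let $U_v^+$ be the union of $B_v^+(1)$ and all the sets $B(v')$ that belong to a chain meeting $B_v^+(1)$.
\end{proof}

\subsection*{The coding}
A geodesic $c$ \emph{passes through} $v$ if $c^\pm\in U_v^\pm$. Write $v<v'$ if $B_{v'}^+(2)\subset U_v^+$ and $B_v^-(2)\subset U_{v'}^-$. This is a strict partial order. By Lemma \ref{nice}, the gates through which $c$ passes are totally ordered by $<$, in the order of their crossing times. If $c$ passes through $v$ and $v''$, and $v<v'<v''$, then $c$ passes through $v'$.

Call $(v,v')$ an \emph{edge} if $v<v'$ and no gate lies between them. Consider a bi-infinite sequence $(v_i)$ in which all consecutive pairs are edges. Then $\overline{U_{v_{i+1}}^+}\subset U_{v_i}^+$ and $\overline{U_{v_i}^-}\subset U_{v_{i+1}}^-$. So some geodesic passes through all the $v_i$. Its crossing times tend to $\pm\infty$, so it is unique and passes through no other gate.

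We regard the $\G$-orbits of gates and of edges as a directed graph. The edge $(v,v')$ carries the label $v^{-1}v'$. This label is a letter, because $\rho_0$ is small, $L_*$ is large, and $\st(v^{-1}v')=d(vo,v'o)+O(1)$ by \eqref{buse}. The label of a path is the product of the labels of its edges, and it determines the path given its initial vertex.

By the above, closed paths, with a marked initial vertex, correspond bijectively to $\G$-orbits of pairs $(\g,v)$, where $\g\in\G$ is hyperbolic and its axis passes through $v$. The label of the path is $v^{-1}\g v$.

\begin{prop}\label{gates}
Let $\cK\subset\cZ$ be compact. There are a separated set of gates $\cV$, a constant $\kappa>0$, and hyperbolic elements $u_{v,1},\dots,u_{v,q}\in\G$ for $v\in\cV$, with $u_{\g v,i}=\g u_{v,i}\g^{-1}$, such that the following hold.
\begin{enumerate}
\item $\tX_\cK$ lies within bounded distance of $\cV o$.
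\item The sizes $\rho_v$ take finitely many values, and the groups $v^{-1}\G v$ lie in a compact subset of $\cZ$. The tuples $(v^{-1}u_{v,i}v)_i$ lie in a compact set of tuples of hyperbolic elements whose first two entries have no common fixed point.
\item The axis of $u_{v,i}$ $\frac12$-crosses $v$ and passes through no gate outside $\G v$.
\item The attracting and the repelling fixed points of the elements $v^{-1}u_{v,i}v$, $1\le i\le q$, form a $2\kappa$-spread pair.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Delta\in\cK$ have limit set $\Lambda$. Choose $h\in G$ with $h^\pm\in\Lambda$ such that the geodesic joining $h^-$ to $h^+$ is not the axis of an element of $\Delta$. Give the gates $\Delta h$ a common size $\rho$. If $\rho$ is small enough, no geodesic $2r_1$-crosses both $h$ and $gh$ with $g\in\Delta-\{e\}$ and $d(ho,gho)\le L_*+2$. Otherwise, letting $\rho\to0$, we would find a nontrivial $g\in\Delta$ fixing $h^\pm$.

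The set $\Lambda$ is Zariski dense in $\partial\tX$, and finitely many translates of $\Lambda\cap B_h^\pm(\frac14)$ cover it. So both sets $\Lambda\cap B_h^\pm(\frac14)$ are Zariski dense. The functions in \eqref{spread} are non-constant rational functions, so they are non-constant on the translates of these sets by $h^{-1}$. The parameters $x_0,y_0,\zeta^\pm$ range over a compact set. Hence these translates contain finite subsets forming a $\kappa'$-spread pair for some $\kappa'>0$.

Pairs of fixed points of hyperbolic elements are dense in $\Lambda\times\Lambda$. We thus find hyperbolic $u_1,\dots,u_q\in\Delta$, with distinct fixed points, whose axes $\frac13$-cross $h$ and which satisfy (4) at $h$ for some $\kappa>0$.

Groups close to $\Delta$ contain elements close to the $u_i$. They contain no nontrivial element very close to $e$, since the powers of such elements would accumulate on a one-parameter subgroup of $\Delta$. So the properties just listed persist on a neighborhood of $\Delta$ in $\cZ$, with the same $h$ and $\rho$, with $r_1$ and $\frac12$ in place of $2r_1$ and $\frac13$, with $L_*+1$ in place of $L_*+2$, and with a smaller $\kappa$. Cover $\cK$ by finitely many such neighborhoods $\mathcal O_j$, with data $h_j,\rho_j$.

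Take a maximal $R$-separated subset of $\G\ba\tX_\cK\subset X$. Write each of its points as $\G go$ with $g^{-1}\G g\in\cK\cap\mathcal O_j$ for some $j$, and put the gates $\G gh_j$ into $\cV$, with size $\rho_j$. Then \eqref{sep} holds for gates in the same orbit. If $R$ is large, it also holds for gates in different orbits, and the second half of (3) holds as well.
\end{proof}

Fix $R'>\sup d(vo,u_{v,i}vo)+2$. A \emph{short loop} is an edge from a vertex $\G v$ to itself whose label $g$ satisfies $d(o,go)\le R'$. By (2), the number of short loops at a vertex is bounded. By (3), $v^{-1}u_{v,i}v$ is the label of a path of at most $R'$ short loops.

Let $\cS_v$ be the set of labels of paths of $N$ short loops at $\G v$. Such a path may begin, or end, with $\lfloor N/R'\rfloor$ copies of the path labelled $v^{-1}u_{v,i}v$. Hence $\sx(\cS_v)$ and $\sy(\cS_v)$ contain points within $O(e^{-N/R'})$ of the fixed points in (4). We may therefore fix $N$, and then $L_2$, so that
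\begin{equation}\label{isswitch}
\text{every $\cS_v$ is a $(\kappa,L_1,L_2)$-switch,}
\end{equation}
where $L_1=L_1(\kappa)$ is as in Proposition \ref{cube}.

\section{Counting results for geodesics with few short loops}\label{sec:few}

Let $\G$ be tight. Fix $\cK$ as in Definition \ref{tightdef} with $\e=1/100$, and fix the gates and the integer $N$ of the previous section. A \emph{run} is a sequence of $2N$ consecutive short loops in the coding of a geodesic. A closed geodesic is \emph{$L$-rich} if at least three quarters of its length lies within time $L$ of the first gate of a run.

\begin{prop}\label{rich}
There are $L\ge1$ and $\eta_1>0$ with the following property. For every compact $\mathcal W\subset X$, the number of closed geodesics, primitive or not, that meet $\mathcal W$, have length at most $T$, and are not $L$-rich is $O_{\mathcal W}(e^{(\delta-\eta_1)T})$.
\end{prop}

Write $u_v=u_{v,1}$. By Proposition \ref{gates}(2),(3), there is $N_1>N$ with the following property. A geodesic line that passes within distance $3$ of $u_v^{-N_1}vo$, and later within distance $3$ of $u_v^{N_1}vo$, passes through $u_v^jv$ for all $|j|\le N$. Its coding then contains a run between these two points. We say that a segment \emph{contains a pattern} if, for some gate $v$, it passes within distance $2$ of these two points in this order.

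For $\xi\in\partial\tX$, let $\xi(t)$ be the point at time $t$ on the ray from $o$ to $\xi$. Call $t$ \emph{generic} for $\xi$ if $d(\xi(t),\tX_\cK)\le3$. In this section, balls in $\partial\tX$ refer to $d_o$ unless we say otherwise.

\begin{lem}\label{hole}
There is $R_1$ such that if $t\ge R_1$ is generic for $\xi$, then some open set $O\subset B(\xi,e^{R_1-t})$ has the following properties.
\begin{enumerate}
\item $\nu_o(B(\xi,2e^{-t}))\ll\nu_o(O)$, uniformly in $\xi$ and $t$.
\item If $d_o(\xi',O)<e^{-R_1-t}$, then $\xi'([t-R_1,t+R_1])$ contains a pattern.
\end{enumerate}
\end{lem}

\begin{proof}
All bounds below are uniform, by Proposition \ref{gates}(2). Choose a gate $v$ within bounded distance of $\xi(t)$. The attracting point of $u_v$ and its image under $u_{v,2}$ are a definite distance apart in $d_{vo}$. So the ray from $o$ to at least one of them passes within bounded distance of $vo$. Replacing $v$ by $u_{v,2}v$ if necessary, we may assume that this holds for the attracting point $\zeta$ of $u=u_v$.

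For some bounded $j$, the ray to $\zeta$ then passes within distance $1$ of $u^jvo$ and of $u^{j+2N_1}vo$. Hence there is a uniform $r>0$ such that every ray from $o$ ending in the $d_{vo}$-ball of radius $2r$ about $\zeta$ contains the pattern of the gate $u^{j+N_1}v$. Let $O$ be the $d_{vo}$-ball of radius $r$ about $\zeta$. By \eqref{visual}, the inclusion and (2) hold for a suitable $R_1$.

For some bounded $k$, the set $u^{-k}O$ contains the complement of a small ball about the repelling point of $u$, and $u_{v,2}u^{-k}O$ contains that small ball. Both elements move $vo$ a bounded distance, so $\|\nu_{vo}\|\ll\nu_{vo}(O)$. Rays from $o$ to points of $O$ pass within bounded distance of $vo$. Therefore
$$\nu_o(B(\xi,2e^{-t}))\ll e^{-\delta t}\|\nu_{vo}\|\ll\nu_o(O).\qedhere$$
\end{proof}

Let $L$ be a large integer. Call the block $[iL,(i+1)L]$ \emph{deficient} for $\xi$ if at least $L/2$ integers in it are generic for $\xi$, but $\xi([iL,(i+1)L])$ contains no pattern. For $S\subset\{0,\dots,k-1\}$, let $E=E_S$ be the set of $\xi$ for which every block indexed by $S$ is deficient. Let $E[t]$ be the open $e^{-t}$-neighborhood of $E$.

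\begin{lem}\label{porous}
There is $C_3$, independent of $L$, $k$ and $S$, such that for all large $L$,
$$\nu_o(E_S[kL])\le(C_3/L)^{\#S}\|\nu_o\|.$$
\end{lem}

\begin{proof}
Let $i\in S$, and let $t\in[iL+R_1,(i+1)L-R_1]$ be an integer. Let $E^t$ be the set of $\xi\in E$ for which $t$ is generic, and let $\{\xi_j\}$ be a maximal $e^{-t}$-separated subset of $E^t$. The balls $B(\xi_j,2e^{-t})$ cover the $e^{-t}$-neighborhood $V_t$ of $E^t$. The corresponding sets $O_j$ of Lemma \ref{hole} have bounded overlap, because $d_o$ is doubling. They lie in $E[t-R_1]$, and by Lemma \ref{hole}(2) they miss $E[t+R_1]$. Hence
$$\nu_o(V_t)\ll\nu_o(E[t-R_1]-E[t+R_1]).$$
Sum over $t$. The right sides add up to $O(\nu_o(E[iL]))$. Every point of $E[(i+1)L]$ lies in $V_t$ for at least $L/2-2R_1-2$ values of $t$. Thus $\nu_o(E[(i+1)L])\le(C_3/L)\nu_o(E[iL])$ for $i\in S$. For the other $i$ we use $E[(i+1)L]\subset E[iL]$.
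\end{proof}

\begin{proof}[Proof of Proposition \ref{rich}]
Fix $L$ so large that $2(C_3/L)^{1/20}\le e^{-1}$. Represent a closed geodesic meeting $\mathcal W$, of length in $[T,T+1)$, by an element $\g$ whose axis passes within bounded distance of $o$. Let $\xi_\g$ be its attracting point.

By Sullivan's shadow lemma \cite{Su1}, the shadows from $o$ of balls of a large fixed radius about the points $\g o$ have $\nu_o$-measure $\gg e^{-\delta T}$. They contain $\xi_\g$, have diameter $O(e^{-T})$, and have bounded overlap. Choose $k=T/L-O(1)$ so that these diameters are less than $e^{-kL}$. By Lemma \ref{porous}, the number of $\g$ for which at least $k/20$ of the first $k$ blocks are deficient for $\xi_\g$ is
$$\ll e^{\delta T}2^k(C_3/L)^{k/20}\ll e^{(\delta-1/L)T}.$$
Discard these elements, and also those counted in Definition \ref{tightdef}.

Outside end pieces of bounded length, the segment $\xi_\g([0,T])$ is within distance $1$ of $[o,\g o]$ and of the axis of $\g$. So for each remaining $\g$, at most $k/50+O(1)$ blocks contain fewer than $L/2$ generic integers. For large $T$, at least nine tenths of the blocks therefore contain a pattern and give a run on the axis. Hence the closed geodesic is $2L$-rich. Summing over $T$ proves the proposition, with $2L$ in place of $L$.
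\end{proof}

\section{Asymptotic distribution of holonomies for tight groups}

\begin{proof}[Proof of Theorem \ref{tight}]
We keep the notation of Section \ref{sec:few}, with $L$ and $\eta_1$ from Proposition \ref{rich}, and verify the hypothesis of Proposition \ref{tauber}.

\medskip\noindent{\bf Step 1: Closed paths.}
Let $p$ be a closed path with label $w_p$. It lifts to gates $(v_i)_{i\in\mathbb Z}$ along an axis $c$. Let $\ell(p)$ be the length of the corresponding closed geodesic, let $x_p\in\cU^+$ be the fixed point of $w_p$, and put
$$\Phi(p)=\int_{t_{v_0}(c)}^{t_{v_1}(c)}f(\dot c(t))\,dt.$$
A primitive closed geodesic $C$ that passes through a gate corresponds to at most $\ell(C)$ closed paths, and their weights $\Phi(p)$ add up to $\cL_C(f)$. Closed geodesics that pass through no gate are not rich. So by Lemma \ref{words}(2), $Z_\tau(s)$ differs from
\begin{equation}\label{paths}
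\sum_p\Phi(p)\tr\pi_s(\sz(w_px_p))
\end{equation}
by a series that converges absolutely for $\sigma>\max(\delta-\eta_1,\delta/2)$, with sum $O(\dim\tau)$ in any smaller half-plane.

\medskip\noindent{\bf Step 2: Cubes.}
Let $p$ have $n$ edges, and put $n_0=\lceil n/(100L)\rceil$. Divide the edges with indices in $(n_0,n-n_0]$ into consecutive blocks of $N$ edges, leaving a remainder. A \emph{switch block} is a block consisting of short loops. Call two closed paths equivalent if they have the same number of edges, have switch blocks in the same positions, and agree outside these blocks. By \eqref{isswitch}, each equivalence class $Q$ is a cube. Its factors are a set $\cS_v$ for each switch block and a single letter for each other edge.

Discard the cubes on which $\Phi$ vanishes identically. All members of a cube share their first edge, so all members of the remaining cubes give closed geodesics that meet a fixed compact set. Thus there are at most $e^{(\delta+o(1))T}$ such paths of length at most $T$, and $O(Te^{(\delta-\eta_1)T})$ of them are not $L$-rich. Lengths within one cube differ by a factor of at most $C_4=O(L_2)$.

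Let $p$ be $L$-rich. Then $n\gg\ell(p)$. All but at most $2n_0+2N$ of its runs lie in the range $(n_0,n-n_0]$, and each run in that range contains a switch block. The other runs account for length at most
$$2L(2n_0+2N)\le\ell(p)/25+O(1).$$
Also $\st(v_0^{-1}v_i)=t_{v_i}(c)-t_{v_0}(c)+O(1)$. Hence, if $\ell(p)$ is large, $p$ is an $L''$-dense element of its cube, for a constant $L''$ that depends only on $L$ and the gates. Let $c$ now denote the constant of Proposition \ref{cube} for $L''$.

Choose a member $p_Q$ of each cube, and put $x_Q=x_{p_Q}$. Any $p\in Q$ has the same first $n_0$ and last $n_0$ edges as $p_Q$. By Lemma \ref{words}(1), $|x_p-x_Q|\ll e^{-n_0}$. The axes of $p$ and $p_Q$ both pass through $v_{-n_0}$ and $v_{n_0}$, so they are $O(e^{-n_0})$-close between $v_0$ and $v_1$. Hence $|\Phi(p)-\Phi(p_Q)|\ll\ell(p)e^{-n_0}$. Replacing the term of $p$ in \eqref{paths} by $\Phi(p_Q)\tr\pi_s(\sz(w_px_Q))$ therefore causes an error
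$$O\big(\lambda\dim\tau\cdot\ell(p)\,e^{-n_0-\sigma\ell(p)}\big).$$
For rich paths $n_0\gg\ell(p)$, and the other paths are exponentially rare. So these errors are summable for $\sigma\ge\delta-\eta_2$, if $\eta_2>0$ is small.

\medskip\noindent{\bf Step 3: Summation.}
Put $\mathsf w(Q)=\sum_{p\in Q}e^{-\sigma\st(w_px_Q)}$. After Step 2, the contribution of $Q$ is
$$\Phi(p_Q)\,\mathsf w(Q)\tr\mathsf E_Q,\qquad\text{where }\ \mathsf E_Q=\bE\,\pi_{ib}(\sz(wx_Q)).$$
It is an entire function of $s$. Consider the cubes whose shortest member has length in $[T,T+1)$. Let $c'=\frac12\min(\eta_1,c)$, and let $s\in\cR_\tau(\delta-\eta_2)$ with $\eta_2<c'$. The counts in Step 2 and Proposition \ref{cube} give
$$\sum_Q\mathsf w(Q)\ll e^{2C_4\eta_2T},\qquad\sum_Q\mathsf w(Q)\|\mathsf E_Q\|^4\ll\lambda e^{-c'T}.$$
By H\"older's inequality,
$$\sum_Q\mathsf w(Q)\|\mathsf E_Q\|\ll\lambda^{1/4}e^{(6C_4\eta_2-c')T/4}.$$
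We have $\Phi(p_Q)=O(T)$. So if $6C_4\eta_2<c'$, the sum over all cubes converges locally uniformly on $\cR_\tau(\delta-\eta_2)$ and is $O(\lambda\dim\tau)$. The number $\eta_2$ does not depend on $f$. Proposition \ref{tauber} completes the proof.
\end{proof}

\begin{rmk}
We used the compactness of the support of $f$ only to confine attention to geodesics meeting a fixed compact set. If $\G$ is geometrically finite, every closed geodesic meets one, and the proof applies to $f=1$. Together with Proposition \ref{normal} below and partial summation, this gives the unweighted equidistribution of \cite[Theorem 1.1]{MMO}, with a power saving.
\end{rmk}

\subsection*{Regular covers}
Let $\G_0<G$ be discrete, and let $B_r$ be the closed ball of radius $r$ about $o$. Let $\mathcal E_r$ be the set of $g\in\G_0$ for which some geodesic segment from $B_r$ to $gB_r$ has interior disjoint from $\G_0B_r$. Let $\delta_\infty(\G_0)$ be the infimum over $r$ of the exponential growth rate of $\mathcal E_r$; compare the entropy at infinity of Schapira and Tapie \cite{ST}.

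\begin{prop}\label{normal}
If $\G\in\cZ$ is normal in $\G_0$ and $\delta_\infty(\G_0)<\delta$, then $\G$ is tight.
\end{prop}

\begin{proof}
Fix $r$ and $\eta>0$ such that $\#\{g\in\mathcal E_r:d(o,go)\le t\}\ll e^{(\delta-\eta)t}$. Let $\G_0$ act on $\ell^2(\G\ba\G_0)$ by right translation. Let $\mathsf A_t$ be the sum of the operators of all $g\in\G_0$ with $d(o,go)\le t+2r+1$, and let $\mathsf B_t$ be the same sum over $\mathcal E_r$. Clearly $\|\mathsf B_t\|\ll e^{(\delta-\eta)t}$.

We claim that $\|\mathsf A_t\|\ll e^{\delta t}$. Roblin's shadow principle \cite{Ro2} states that for $p,q\in\G_0o$, the shadow from $p$ of a ball of large fixed radius about $q$ has $\nu_p$-measure $\gg e^{-\delta d(p,q)}\|\nu_q\|$. The shadows of orbit points in an annulus of unit width have bounded overlap. So the positive function $h(\G g)=\|\nu_{go}\|$ satisfies $\mathsf A_th\ll e^{\delta t}h$. Since $\mathsf A_t$ is symmetric, the claim follows from Schur's test.

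For large $L$ put $\cK=\{g^{-1}\G g:d(o,go)\le r+L\}$. This set is compact, and by normality $\tX_\cK\supset\G_0B_{r+L}$. Let $\g$ be counted in Definition \ref{tightdef}. The set $[o,\g o]-\G_0B_r$ has $k\le T/L$ components of length at least $L$, and their total length is at least $\e T$. Round the endpoints of these components to integer times. Let $t_1,\dots,t_k$ be their resulting lengths, and $s_0,\dots,s_k$ the lengths of the complementary intervals. The number of $\g\in\G$ with given data is at most
$$\la\mathsf A_{s_0}\mathsf B_{t_1}\mathsf A_{s_1}\cdots\mathsf B_{t_k}\mathsf A_{s_k}1_\G,1_\G\ra\le e^{O(k+1)}e^{(\delta-\eta\e)T}.$$
There are at most $\binom{\lceil T\rceil+2k}{2k}$ choices of data for each $k$. If $L$ is large, the total is $O(e^{(\delta-\eta\e/2)T})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\G_0$ be the geometrically finite group. Since $G$ is simple, its nontrivial normal subgroup $\G$ is Zariski dense. If $\G_0$ has no cusps, then $\mathcal E_r$ is finite for large $r$. Otherwise $\delta_\infty(\G_0)$ is at most the largest critical exponent $\delta_P$ of a maximal parabolic subgroup $P<\G_0$ \cite{ST}.

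The group $P$ is of divergence type \cite{CI}, and its limit set is a single point. So $\delta_P<\delta_{\G P}$ by the gap criterion of \cite{DOP}. The quotient $\G P/\G$ is virtually nilpotent, and a normal subgroup with amenable quotient has the same critical exponent as the ambient group \cite{Ro2}. Hence $\delta_P<\delta_{\G P}=\delta$. Now apply Proposition \ref{normal} and Theorem \ref{tight}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cheb}]
Choose an admissible $f$ whose translates by the deck group add up to $1$ over the non-wandering set of $\G_0\ba G/M$. Suppose that a closed geodesic $C_0$ of $\G_0\ba\tX$ has closed lifts to $X$, each covering it $k$ times. Their weights $\cL_C(f)$ add up to $\ell(C_0)$. Hence
$$\mu_T(f\otimes\varphi)=\sum_{C_0\in\mathcal G(T)}\ell(C_0)\varphi(h_{C_0})+O(Te^{\delta_{\G_0}T/2}),$$
where the error accounts for $k\ge2$. We have $\delta>\delta_{\G_0}/2$ by \cite{Ro2}, since $\G_0$ is of divergence type. The corollary follows from Theorem \ref{main}(1), Lemma \ref{count} and partial summation.
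\end{proof}

\section{Real hyperbolic manifolds with $\delta>n-2$}

In this section $G=\SO(n,1)^\circ$ with $n\ge3$, so $D=n-1$ and $M=\SO(n-1)$. Fix $\sigma_0\in(n-2,D)$. Call a function of $s$ \emph{harmless} if it is holomorphic on $\cR_\tau(\sigma_0)$ and is $O(\lambda^B)$ there, with $B$ depending only on $n$. When auxiliary functions or vectors are involved, the implied constant must be bounded by a multiple of their $C^k$ or Sobolev norms of some order depending only on $n$.

\begin{lem}\label{laplace}
Let $\Phi,\Psi$ be smooth vectors in a unitary representation of $G$, with $\Phi$ of $M$-type $\tau$ or its dual. Then
$$\cT(\Phi)=\int_0^\infty e^{(D-s)t}\la a_t\Phi,\Psi\ra\,dt,\qquad\sigma>D,$$
extends to a harmless function.
\end{lem}

\begin{proof}
Let $H$ be the generator of $A$, and let $X\in\fn^+$. For any smooth $\Phi$,
$$\cT(H\Phi)=(s-D)\cT(\Phi)-\la\Phi,\Psi\ra,\qquad\la a_tX\Phi,\Psi\ra=-e^{-t}\la a_t\Phi,X\Psi\ra.$$
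The second identity shows that $\cT(X\Phi)$ is harmless. Recall that a symmetric central element of the enveloping algebra of a connected Lie group is essentially self-adjoint on smooth vectors, and its resolvent commutes with the group \cite{NS}. In particular the resolvent at a non-real point $z$ has norm at most $|\operatorname{Im}z|^{-1}$ in every Sobolev norm for that group.

Suppose $\tau=1$. The Casimir operator of $G$ has the form $\Omega=H^2+DH+\Omega_M+\sum X_iY_i$, with $X_i\in\fn^+$, $Y_i\in\fn^-$ and $\Omega_M$ a Casimir operator of $M$. So $\cT((s(s-D)-\Omega)\Phi')$ is harmless for every $M$-invariant smooth $\Phi'$. On $\cR_1(\sigma_0)$ we have
$$|\operatorname{Im}(s(s-D))|=|b|(2\sigma-D)\gg1,$$
because $\sigma_0>n-2\ge D/2$. Take $\Phi'=(s(s-D)-\Omega)^{-1}\Phi$, which depends holomorphically on $s$.

Suppose $\tau\ne1$. Let $J_{ij}$ be the standard rotations in $\mathfrak m$. Then $\Phi$ is a multiple of $c_\tau^{-1}\sum J_{ij}^2\Phi$. Each $J_{ij}^2\Phi$ is a sum of $O(\lambda)$ eigenvectors of $J_{ij}$ with nonzero eigenvalues. So we may assume $J\Phi=ik\Phi$, where $J=J_{ij}$ and $k$ is a nonzero integer with $|k|\ll\lambda$.

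The elements $H$ and $J$ lie in a subalgebra $\mathfrak{so}(3,1)\cong\mathfrak{sl}_2(\mathbb C)$. The imaginary part of the holomorphic Casimir element of $\mathfrak{sl}_2(\mathbb C)$ is symmetric and central. Up to a real factor it is
$$\Omega'=J(H+1)+X_1Y_1+X_2Y_2,\qquad X_i\in\fn^+,\quad Y_i\in\fn^-.$$
This is seen by writing the holomorphic Casimir element as $\mathsf h^2+\mathsf h+\mathsf f\mathsf e$, with $\mathsf h=\frac12(H-iJ)$ and suitable root vectors $\mathsf e,\mathsf f$. Hence $\cT((ik(s-D+1)-\Omega')\Phi')$ is harmless whenever $J\Phi'=ik\Phi'$, with a bound that involves only derivatives of $\Phi'$ along the subalgebra. Finally,
$$|\operatorname{Im}(ik(s-D+1))|\ge\sigma_0-(n-2)>0,$$
so we can take $\Phi'=(ik(s-D+1)-\Omega')^{-1}\Phi$.
\end{proof}

\begin{prop}\label{universal}
For every torsion-free discrete $\G<G$ and every $f\in C_c^\infty(\T^1(X))$, the series $Z_\tau$ extends to a harmless function.
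\end{prop}

\begin{proof}
{\bf Step 1: Reduction to an orbital sum.}
By a partition of unity and conjugation of $\G$, we may assume that $\tilde f$ is supported in a small neighborhood of $v_o$. Then $F(\g)=F(x,y)$, where $x\in N^+$ and $y\in N^-$ represent the attracting and repelling points of $\g$, and $F(x,y)$ is smooth and supported in $\frac14\cU^+\times\frac14\cU^-$.

Suppose that $F(\g)\ne0$, or that $\st(\g)>0$ and $F(\sx(\g),\sy(\g))\ne0$. With finitely many exceptions, $\g$ is then a letter, and its fixed points are within $O(e^{-\st(\g)})$ of $\sx(\g)$ and $\sy(\g)$; this is the effective closing lemma of \cite{MMO}. We have $\max(\delta-1,\delta/2)\le n-2$. So by Lemmas \ref{words} and \ref{count}, up to a harmless function $Z_\tau(s)$ equals
$$\sum_{\st(\g)>0}F(\sx(\g),\sy(\g))\tr\Big(\pi_s(\sz(\g))\,\pi_s\big(\sz(\sy(\g)\sx(\g))\big)\Big).$$
Expand the smooth matrix function $F(x,y)\pi_s(\sz(yx))$ in a Fourier series on a box, and multiply by fixed cutoff functions of $x$ and of $y$. It then suffices to show that
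$$\mathsf S(s)=\sum_{\st(\g)>0}F_1(\sx(\g))F_2(\sy(\g))\,\pi_s(\sz(\g))$$
is harmless for all smooth $F_1,F_2$ supported in $\cU^+$, $\cU^-$.

\medskip\noindent{\bf Step 2: Unfolding.}
Fix smooth bump functions $\theta^\pm$ of integral $1$ near the identity of $N^\pm$. Let $\vartheta$ be a conjugation invariant bump function of integral $1$ on $AM$, supported in a ball whose radius is a small multiple of $1/\lambda$. One such $\vartheta$ serves for all $s$ in a disc of radius $1$. By Schur's lemma, $\hat\vartheta=\int\vartheta(z)\pi_{s-D}(z)^{-1}dz$ is a scalar, and $|\hat\vartheta|\ge\frac12$. For $x\in N^+$, $y\in N^-$ and $z\in AM$, define
$$\psi(xzy)=F_1(x)\vartheta(z)e^{-D\st(z)}\theta^-(y),\qquad\phi(y^{-1}xz)=F_2(y)\theta^+(x)\vartheta(z^{-1}).$$
Let $\Psi,\Phi\in C_c^\infty(\G\ba G)$ be the sums of their $\G$-translates. For $z=a_tm$ with $t\ge0$,
$$\la z\Phi,\bar\Psi\ra=\sum_{\g\in\G}I_\g(z),\qquad I_\g(z)=\int_G\psi(h)\phi(\g^{-1}hz)\,dh.$$
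If $I_\g(z)\ne0$, then $\g\in N^+AMN^-$, the components $\sx(\g)$ and $\sy(\g)$ are bounded, and $\st(\g)=t+O(1)$.

Write $z_\g=\sz(\g)$ and substitute $h=\sx(\g)(z_\g xz_\g^{-1})z_1y$. Then
$$dh=e^{-D\st(\g)}e^{D\st(z_1)}dx\,dz_1\,dy,\qquad\g^{-1}hz=\sy(\g)^{-1}x\,(z_\g^{-1}z_1z)\,(z^{-1}yz).$$
On the support of the integrand, $x$ and $y$ are bounded, so $z_\g xz_\g^{-1}$ and $z^{-1}yz$ are $O(e^{-\st(\g)})$. Dropping these two factors gives
$$e^{D\st(\g)}I_\g(z)=F_1(\sx(\g))F_2(\sy(\g))\int\vartheta(z_1)\vartheta(z^{-1}z_1^{-1}z_\g)\,dz_1+O\big(e^{-\st(\g)}\|\psi\|_{C^1}\|\phi\|_{C^1}\big).$$
Integrate against $\pi_{s-D}(z)$ over $t\ge0$, $m\in M$, and sum over $\g$. Since $\sigma_0+1>\delta$, we find that up to a harmless function,
$$\hat\vartheta^2\,\mathsf S(s)=\int_0^\infty e^{(D-s)t}\Big\la a_t\int_M\tau(m)\,m\Phi\,dm,\ \bar\Psi\Big\ra\,dt.$$
Lemma \ref{laplace} applies to each matrix entry on the right.
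\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Part (2) follows from Propositions \ref{universal} and \ref{tauber}, with $\sigma_0=(\delta+n-2)/2$. In part (3), if $\G$ is geometrically finite we apply part (1). If it is not, then $X$ is topologically tame \cite{Ag,CG}, so the bottom of its spectrum is $0$ \cite{Ca}, and hence $\delta=2$ \cite{Su2}. Then part (2) applies with $n=3$.
\end{proof}

\begin{rmk}
Let $\int\varphi\,dm=0$ and $\omega\in C_c^\infty(\mathbb R)$. A shift of contour in Proposition \ref{universal} gives, for every $\G$ and every $\e>0$,
$$\sum_C\cL_C(f)\varphi(h_C)\,\omega(\ell(C)-T)=O(e^{(n-2+\e)T}).$$
The exponent $n-2$ cannot be lowered, as one sees by taking a cocompact lattice of $\SO(n-1,1)^\circ$ and $\varphi=\tr$.
\end{rmk}

\section{Groups whose holonomies are not equidistributed}

\begin{prop}\label{free}
Let $2\le k<n$. Let $\G_1<\SO(k,1)^\circ$ be a torsion-free, non-elementary discrete group with critical exponent $\delta>k-2$, such that $P=\sum_{g\in\G_1}e^{-\delta d(o,go)}$ is finite. Then there is a finitely generated Schottky group $\G_2<\SO(n,1)^\circ$ such that $\G=\G_1*\G_2$ is discrete and Zariski dense, has critical exponent $\delta$, and does not satisfy \eqref{ratio}.
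\end{prop}

\begin{proof}
Take $o\in\bH^k\subset\bH^n$, and write $|\g|=d(o,\g o)$.

\medskip\noindent{\bf Step 1: The group.}
Choose a closed half-space $\cH$ of $\bH^n\cup\partial\bH^n$ that is disjoint from the closure $\cH'$ of $\bH^k\cup\bigcup_{g\in\G_1-\{e\}}g\cH$. Any small half-space about a boundary point outside $\partial\bH^k$ will do. Choose hyperbolic elements $h_1,\dots,h_r$ whose fixed points are distinct, lie in the interior of $\cH\cap\partial\bH^n$, and do not lie on a round hypersphere. Put $\G_2=\la h_1^j,\dots,h_r^j\ra$. For large $j$ this is a Schottky group, each of its nontrivial elements maps the complement of $\cH$ into $\cH$, and
$$\theta_j=\sum_{h\in\G_2-\{e\}}e^{-\delta|h|/2}\longrightarrow0\quad\text{as }j\to\infty.$$
Gromov products at $o$ between $\cH$ and $\cH'$ are bounded. So ping-pong shows that every reduced word $\g=g_0h_1'g_1\cdots h_l'g_l$, with $g_i\in\G_1$ and $h_i'\in\G_2$, satisfies
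\begin{equation}\label{pingpong}
|\g|\ge\sum|g_i|+\sum|h_i'|-C_5\,l,
\end{equation}
with $C_5$ independent of $j$. Thus $\G=\la\G_1,\G_2\ra$ is a discrete free product for large $j$. Its limit set lies on no round hypersphere, so it is Zariski dense.

\medskip\noindent{\bf Step 2: The weights.}
For $0<\e\le\delta/2$ put $\omega_\e(t)=e^{-\delta t}\min(e^{\e t},R_\e)$, where $R_\e\ge1$ is chosen so that
\begin{equation}\label{excess}
\sum_{g\in\G_1}\omega_\e(|g|)=P+1.
\end{equation}
This is possible because the Poincar\'e series of $\G_1$ diverges at $\delta-\e$. Put $\omega_0(t)=e^{-\delta t}$. The function $\omega_\e$ is decreasing, is at most $e^{-\delta t/2}$, and satisfies
$$e^{-\delta t'}\omega_\e(t)\le\omega_\e(t+t')\le\omega_\e(t)\omega_\e(t').$$
By \eqref{pingpong}, for large $j$ and uniformly in $\e$,
\begin{equation}\label{small}
\sum_{\g\in\G-\G_1}\omega_\e(|\g|)\le\sum_{l\ge1}(P+1)^{l+1}(e^{\delta C_5}\theta_j)^l\ll\theta_j.
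\end{equation}
In particular $\G$ has critical exponent $\delta$.

Fix a smooth compactly supported $\tilde f\ge0$ on $\T^1(\bH^n)$, independent of $j$, which is positive somewhere on an axis of $\G_1$. Split $\mu_T(f\otimes1)=S_1(T)+S_2(T)$ according to whether $\g\in\G_1$ or not. An element of the free factor $\G_1$ is primitive in $\G$ exactly when it is primitive in $\G_1$, so $S_1$ does not depend on $j$.

We claim that there is $c>0$, independent of $j$, with
\begin{equation}\label{large}
\int\omega_\e\,dS_1\ge\int\omega_0\,dS_1+c-o(1)\qquad\text{as }\e\to0.
\end{equation}
Apply Lemma \ref{count}(2) to $\G_1$. It assigns to all but finitely many $g\in\G_1$, with bounded multiplicity, an element $\g\in\G_1$ with $F(\g)\gg1$ and $\ell(\g)=|g|+O(1)$. The logarithm of $\omega_\e/\omega_0$ is $\e$-Lipschitz, so
$$(\omega_\e-\omega_0)(\ell(\g))\gg(\omega_\e-\omega_0)(|g|)-O(\e)\,\omega_\e(|g|).$$
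By \eqref{excess}, the right sides add up to $1-o(1)$. Non-primitive $\g$ contribute $o(1)$, by Lemma \ref{count}(1) and dominated convergence. This proves \eqref{large}.

Suppose that $S_1(T)\le2nS_2(T)$ for all $T\ge T_0$. Integration by parts gives
$$\int\omega_\e\,dS_1\le\int_0^{T_0}S_1(t)\,|\omega_\e'(t)|\,dt+2n\int\omega_\e\,dS_2.$$
As $\e\to0$, the first term on the right is at most $\int\omega_0\,dS_1+o(1)$. The second is $O(\theta_j)$ by \eqref{small}, with a constant independent of $j$. For large $j$ this contradicts \eqref{large}. Fix such a $j$. Then
\begin{equation}\label{dominate}
S_1(T)>2nS_2(T)\quad\text{for arbitrarily large }T.
\end{equation}

\medskip\noindent{\bf Step 3: The holonomies.}
Let $\varphi$ be the trace on $M=\SO(n-1)$. Then $\int\varphi\,dm=0$ and $|\varphi|\le n-1$. For $\g\in\G_1$, the number $\varphi(m_\g)$ is $n-k$ plus the trace of the holonomy of $\g$ in $\SO(k-1)$. The latter trace is $1$ if $k=2$. If $k\ge3$, its average tends to $0$, by Theorem \ref{main}(2) applied to $\G_1$. In both cases
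$$\mu_T(f\otimes\varphi)\ge(1-o(1))S_1(T)-(n-1)S_2(T).$$
By \eqref{dominate}, $\limsup_T\mu_T(f\otimes\varphi)/\mu_T(f\otimes1)\ge\frac{n+1}{2n+1}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For the first assertion take $k=n-1$. There is a torsion-free cocompact lattice of $\SO(k,1)^\circ$ that surjects onto $\mathbb Z^3$ \cite{Mi}. Let $\G_1$ be the kernel. It has critical exponent $k-1=n-2$ \cite{Ro2}, and its Poincar\'e series converges at this exponent \cite{Re}.

For the second assertion take $k=3$, and let $\G_1$ be a totally degenerate closed surface group on the boundary of a Bers slice \cite{Be}. It is finitely generated and geometrically infinite, so its critical exponent is $2$, as in the proof of Theorem \ref{main}(3). Its domain of discontinuity is non-empty, and the translates of a small disc in it have finite total area. Hence $\sum_{g\in\G_1}e^{-2d(o,go)}<\infty$. In both cases Proposition \ref{free} gives the required group.
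\end{proof}

\end{document}
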